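# Operations on spectral partition Lie algebras and TAQ cohomology over arbitrary rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all natural operations, and their composition law, on topological André–Quillen cohomology over an arbitrary $\mathbb E_\infty$-$\mathbb Z$-algebra. This includes the operations on the homotopy groups of spectral partition Lie algebras over any coherent commutative ring. The case of $\mathbb F_p$ is due to Zhang, up to a family of units that we show to be a single sign. We also compute the homotopy groups of the free spectral partition Lie algebra over $\mathbb Z$ on any bounded above module of finite type. Forming the free algebra raises the $p$-primary torsion exponent from $p^e$ to exactly $p^{e+1}$. As applications, we determine the groups of $\mathbb S$-linear TAQ cohomology operations with finitely generated coefficients, and the integral TAQ homology of $H\mathbb Z$.

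## 1. Introduction

By a theorem of Brantner and Mathew [BM], formal moduli problems for $\mathbb E_\infty$-algebras over a field are classified by spectral partition Lie algebras. Brantner, Campos and Nuiten [BCN] have since defined these algebras over any coherent ring. The motivating examples are duals of cotangent fibres, whose homotopy groups are topological André–Quillen (TAQ) cohomology groups. Operations on their homotopy groups are therefore TAQ cohomology operations.

Over $\mathbb F_p$, these operations were studied in unpublished work of Kriz and Basterra–Mandell, and an additive basis was found in [BM]. Zhang [Z] gave generators and relations. Her presentation leaves open a unit $\lambda_j$ for each odd degree $j$, by which the restriction may differ from the bottom unary operation. More recently, Fu and Nuiten [FN] determined the operations on derived, derived restricted and partition Lie algebras from calculations over $\mathbb F_p$. We have seen only the abstract and table of contents of [FN], and we claim no priority for statements over $\mathbb F_p$ itself.

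Less is known in mixed characteristic. Barlasov [Ba] computed the mod $p$ TAQ homology of $H\mathbb Z$. He records that the integral groups, and the Bocksteins in the Lie algebra framework, had not been worked out.

In this paper we replace $\mathbb F_p$ by any $\mathbb E_\infty$-$\mathbb Z$-algebra and determine all the Bocksteins in free algebras. We approximate TAQ cohomology by the duals of iterated bar constructions, which are $\mathbb E_n$-algebras, and obtain the operations as limits of F. Cohen's operations [CLM]. The approximation comes from Basterra–Mandell [BaM] and is used additively in [Ba]. Its operadic form is the description by Ching and Salvatore [CS] of the spectral Lie operad as a limit of shifted $\mathbb E_n$-operads; see also [ABH]. Our treatment of higher torsion adapts an argument of Cohen, Moore and Neisendorfer [CMN].

### 1.1. Statement of results

For a nonunital $\mathbb E_\infty$-$k$-algebra $A$ with derived indecomposables $\cot A$, put
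$$\mathfrak g_m(A)=\pi_{m+1}\operatorname{Hom}_k(\cot A,k)=\mathrm{TAQ}_k^{-m-1}(A;k).$$
For a spectral partition Lie algebra, $\mathfrak g_m$ means $\pi_{m+1}$. The shift gives the bracket degree zero, and our $m$ is $j-1$ in [Z]. An *operation* in variables $x_1,\dots,x_r$ of given degrees is a natural transformation $\prod_i\mathfrak g_{|x_i|}\to\mathfrak g_m$ of set-valued functors. Let $\mathcal B$ consist of Hilton's basic products in the variables, together with the squares $u^2$ of the basic products of odd degree.

In characteristic $p$ there are unary operations on $\mathfrak g_m$:

- for $p$ odd, $\beta^\epsilon R^a$ of degree $-2(p-1)a-\epsilon$, where $\epsilon\in\{0,1\}$ and $2a+m\ge0$;
- for $p=2$, $R^i$ of degree $-i$, where $i+m\ge0$.

To treat all primes together, write $\theta^{a,\epsilon}$ for $\beta^\epsilon R^a$ if $p$ is odd and for $R^{2a+\epsilon}$ if $p=2$. For $I=(a_1,\epsilon_1,\dots,a_l,\epsilon_l)$ put $R^I=\theta^{a_1,\epsilon_1}\cdots\theta^{a_l,\epsilon_l}$. A pair $(I,b)$ with $b\in\mathcal B$ is *admissible* if $I$ is empty, or if
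$$a_i\ge pa_{i+1}+\epsilon_{i+1}\quad(1\le i<l),\qquad 2a_l+|b|\ge0 .$$
It is *reduced* if in addition $l\ge1$ and $\epsilon_1=0$. In that case $I^+$ is obtained by changing $\epsilon_1$ to $1$.

The sums below are arbitrary formal sums for TAQ cohomology. They are finite sums for spectral partition Lie algebras over a coherent commutative ring.

**Theorem 1.1** (Section 4). *Let $k$ be an $\mathbb E_\infty$-$\mathbb F_p$-algebra. Every operation is uniquely a sum $\sum\lambda_{I,b}R^Ib$ over admissible pairs, with $\lambda_{I,b}\in\pi_*k$. The following relations hold and are complete.*

1. *The bracket is $\pi_*k$-bilinear and makes $\mathfrak g$ a graded restricted Lie algebra over $\mathbb F_p$. The restriction on $\mathfrak g_m$ is exactly $x^{[p]}=R^{-m/2}x$ for $p$ odd and $m$ even, and $x^{[2]}=R^{-m}x$ for $p=2$.*
2. *The other unary operations $\beta^\epsilon R^a$, $R^i$ are additive and take central values.*
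3. *The Adem relations hold whenever their left side is defined. For $r<ps$, with $\epsilon=0$ if $p=2$,*
$$\beta^\epsilon R^rR^s=\sum_c(-1)^{r+c}\binom{(p-1)(s-c)-1}{r-pc}\beta^\epsilon R^{r+s-c}R^c .$$
*For $p$ odd and $r\le ps$,*
$$\begin{aligned}\beta^\epsilon R^r\beta R^s={}&(1-\epsilon)\sum_c(-1)^{r+c}\binom{(p-1)(s-c)}{r-pc}\beta R^{r+s-c}R^c\\&-\sum_c(-1)^{r+c}\binom{(p-1)(s-c)-1}{r-pc-1}\beta^\epsilon R^{r+s-c}\beta R^c .\end{aligned}$$
4. *For $\lambda\in\pi_*k$ we have $R^a(\lambda x)=\sum_iQ^i\lambda\cdot R^{a+i}x$. For $p$ odd we also have*
$$\beta R^a(\lambda x)=\sum_i\big(\beta Q^i\lambda\cdot R^{a+i}x+(-1)^{|\lambda|}Q^i\lambda\cdot\beta R^{a+i}x\big).$$

In the normalization of [Z], the unit $\lambda_j$ is a sign independent of $j$ (Proposition 4.3). This answers the question in [Z, Remark 1.4].

For general $k$, put $k/p=k\otimes_{\mathbb Z}\mathbb F_p$. There are reduction and boundary maps
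$$\rho_p:\mathfrak g_m(A)\to\mathfrak g_m(A/p),\qquad\partial_p:\mathfrak g_m(A/p)\to\mathfrak g_{m-1}(A),$$
and similarly for $\pi_*k$. The Bockstein is $\bar\partial=\rho_p\partial_p$. An operation $\phi$ has a reduction $\rho_p\phi$, which is an operation over $k/p$. It also determines a noncommutative power series $s_1\phi$ over $\pi_*k$ (Section 3). Our main result is the following.

**Theorem 1.2** (Section 5). *Let $k$ be any $\mathbb E_\infty$-$\mathbb Z$-algebra, for example any commutative ring.*

1. *Every operation has a unique expression*
$$\phi=\sum_{b\in\mathcal B}r_b\,b+\sum_p\ \sum_{(I,b)\text{ reduced}}\partial_p\big(\lambda_{p,I,b}\,R^I\rho_pb\big),\qquad r_b\in\pi_*k,\quad\lambda_{p,I,b}\in\pi_*(k/p).$$
2. *The assignment $\phi\mapsto(s_1\phi,(\rho_p\phi)_p)$ is injective and preserves composition. Explicitly,*
$$s_1\phi=\sum_br_b\,b+{\sum}'\,\partial_p(\lambda_{p,I,b})\,b^{p^l},$$
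$$\rho_p\phi=\sum_b\rho_p(r_b)\,b+\sum_{(I,b)\text{ reduced}}\big(\bar\partial\lambda_{p,I,b}\cdot R^Ib+(-1)^{|\lambda_{p,I,b}|}\lambda_{p,I,b}\,R^{I^+}b\big).$$
*Here $\sum'$ runs over the $(p,I,b)$ for which $b$ is even and $R^I$ is the $l$-fold restriction, $l\geq1$.*

So any composite is computed by substitution of power series together with Theorem 1.1.

Next we allow generators with torsion. Write $L(W)$ for the classical free differential graded Lie algebra on a complex $W$, with squares of odd elements included.

**Theorem 1.3** (Section 6). *Let $V$ be a bounded above $\mathbb Z$-module spectrum of finite type. Let $W$ be a minimal complex of free $\mathbb Z_{(p)}$-modules representing $\Sigma^{-1}V_{(p)}$, and form $\mathcal B$ from a basis of $W$. Then*
$$\Sigma^{-1}\mathrm{Lie}^\pi_{\mathbb Z,\mathbb E_\infty}(V)_{(p)}\simeq L(W)\oplus\bigoplus_{(I,b)\text{ reduced}}\Sigma^{|R^Ib|-1}\mathbb Z/p,$$
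*and $H_*L(W)$ is given by Proposition 6.2. If $W\ne0$ and the torsion in $H_*W$ has exponent $p^e$, $e\ge0$, then the torsion in the homotopy of the left side has exponent exactly $p^{e+1}$.*

The applications concern ring spectra.

**Theorem 1.4** (Section 7).

1. *The groups of $\mathbb S$-linear TAQ cohomology operations with finitely generated coefficients are computed by Theorem 1.3. A $p$-primary torsion operation on $\mathrm{TAQ}^*_{\mathbb S}(-;\mathbb Z)$ has order dividing $p^2$, and order $p^2$ occurs.*
2. *On $\mathrm{TAQ}^*_{\mathbb S}(-;\mathbb F_p)$, the Steenrod algebra commutes with the operations of Theorem 1.1 by the explicit formulas of Lemma 5.2 and Proposition 7.2.*
3. *The integral TAQ homology of $H\mathbb Z$ over $\mathbb S$ is a direct sum of groups of prime order, listed in Theorem 7.3.*

**Remark 1.5.** We do not treat coefficients in a general $\mathbb E_\infty$-ring. For $k=\mathbb S$, weight one already contains the stable stems. Nor do we treat derived partition Lie algebras.

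### 1.2. Conventions

Tensor products are derived, and $(-)^\vee$ is the $\mathbb Z$-linear dual. We identify nonunital algebras with augmented ones, and write $\bar B$ for the augmentation ideal of $B$. Finite type means degreewise finitely generated. A $p$-local complex is minimal if its differential is divisible by $p$.

Each variable has weight one, and the *multiweight* counts the variables separately. The *top degree* in multiweight $(\nu_i)$ is $\sum\nu_i|x_i|$. We put $\operatorname{ad}(x)y=[x,y]$, and $\binom uv$ is the coefficient of $t^v$ in $(1+t)^u$. The symbols $\beta R^a$ and $\beta Q^s$ denote single operations.

## 2. Preliminaries

### 2.1. Universal examples

Let $W$ be a bounded above $\mathbb Z$-module of finite type, and let $A_W$ be the trivial algebra on $k\otimes(\Sigma W)^\vee$. If $W$ is perfect, maps $A\to A_W$ correspond by adjunction to maps $W\to\Sigma^{-1}\operatorname{Hom}_k(\cot A,k)$. If $W$ is free on $x_1,\dots,x_r$, the Yoneda lemma therefore identifies $\mathfrak g(A_W)$ with the operations in these variables.

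We have $\cot A_W=\bigoplus_{w\ge1}k\otimes X_w$. Here $X_w$ is the homotopy orbit complex of $((\Sigma W)^\vee)^{\otimes w}$ tensored with the chains on the $w$th suspended partition complex. These chains have free homology concentrated in degree $w-1$. Hence
$$F_w(W):=\Sigma^{-1}X_w^\vee\simeq(\Lambda_w\otimes W^{\otimes w})^{h\Sigma_w}\tag{2.1}$$
for a $\Sigma_w$-lattice $\Lambda_w$ in degree zero. The sum $F(W)=\bigoplus_wF_w(W)$ is $\Sigma^{-1}\mathrm{Lie}^\pi_{\mathbb Z,\mathbb E_\infty}(\Sigma W)$; see [BM, Proposition 5.35] and [BCN].

The group $\mathfrak g(A_W)$ is the product of its weight components. Each $X_w$ is a sum of shifts of cyclic groups, hence of perfect modules. So maps $A_W\to A_{W'}$ induce maps that commute with formal sums.

Over a coherent commutative ring, the homotopy of the free spectral partition Lie algebra is the direct sum of the same weight components. Its canonical map to the Koszul dual of $A_W$ is the inclusion of the sum into the product [BCN]. It therefore suffices to prove our results for TAQ cohomology.

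### 2.2. Free Lie algebras

For a graded free abelian group $W$, let $T(W)$ be the tensor Hopf algebra and $L(W)$ its primitives. Ordered monomials in the basic products form a basis of $T(W)$ [H]. This has three standard consequences.

- $L(W)$ is a direct summand of $T(W)$ with basis $\mathcal B$.
- The filtration of $T(W)$ by products of elements of $L=L(W)$ has associated graded $S(L)=\operatorname{Sym}(L_{\rm even})\otimes\Lambda(L_{\rm odd})$. We call it the PBW filtration.
- The elements $b\in\mathcal B$, and $b^{p^l}$ for even $b$ and $l\geq1$, form a basis of the free restricted Lie algebra in $T(W)/p$.

In a restricted Lie algebra, the square $u^2$ of an odd element means $\frac12[u,u]$ if $p$ is odd and $u^{[2]}$ if $p=2$.

### 2.3. Cohen's operations

The homotopy of an $\mathbb E_n$-$\mathbb F_p$-algebra carries a Browder bracket of degree $n-1$. On degree $q$ it carries operations $\beta^\epsilon Q^s$ for $2s\le q+n-1$, or $Q^s$ for $s\le q+n-1$ if $p=2$. The top ones are Cohen's $\xi$ and $\zeta$. For $n=1$, the bracket is the commutator and $\xi$ is the $p$th power. Let $Q^I$ be obtained from $R^I$ by replacing each $R^a$ with $Q^{-a}$. We use the following facts from [CLM, III, §§1 and 3].

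**(C1)** The operations are compatible with restriction of structure from $\mathbb E_{n+1}$ or $\mathbb E_\infty$ to $\mathbb E_n$. The Browder bracket of such a restricted structure vanishes.

**(C2)** The homology suspension from an augmented $\mathbb E_{n+1}$-algebra to its bar construction kills products. It commutes with brackets and with $Q^s$, and it anticommutes with $\beta Q^s$.

**(C3)** For $n\ge2$, the homotopy of the free $\mathbb E_n$-algebra on $\Sigma^{1-n}W/p$ is free graded commutative (polynomial if $p=2$). Its generators are the $Q^Ib$ with $(I,b)$ admissible and satisfying an excess condition. Any given admissible pair satisfies that condition for $n\gg0$.

At $p=2$ we have reindexed Cohen's list by regarding $\xi u$, for $u$ odd, as the element $u^2\in\mathcal B$. Cohen works with spaces, but these are statements about free algebras. They transfer to generators in all degrees along the symmetric monoidal equivalence of weighted modules that shifts weight $w$ by $2w$ [R, §3.3].

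We also use the classical theory for $\mathbb E_\infty$-algebras [CLM, I], [BMMS, III.1 and IX.2]: the Adem, Cartan and Nishida relations, and the homology of free algebras. In a free $\mathbb E_\infty$-algebra, the admissible monomials on the generators that satisfy the excess condition are algebra generators. The other admissible monomials are zero or decomposable.

## 3. A tower of $\mathbb E_n$-algebras

In this section we construct the operations in characteristic $p$ and find a basis.

Let $k$ be any $\mathbb E_\infty$-ring. Put $B_0=k\oplus A$ and $B_{n+1}=\operatorname{Bar}B_n=k\otimes_{B_n}k$. Then $B_n$ is an $n$-fold suspension in augmented $\mathbb E_\infty$-$k$-algebras, so it is an $\mathbb E_n$-coalgebra. Its dual $D_n(A)=\operatorname{Hom}_k(B_n,k)$ is an $\mathbb E_n$-$k$-algebra. By [BaM], $\cot A\simeq\operatorname{colim}_n\Sigma^{-n}\bar B_n$. Dualizing gives natural $\pi_*k$-linear maps
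$$s_n:\mathfrak g_m(A)\to\pi_{m+1-n}\bar D_n(A),\qquad\sigma:\pi_q\bar D_{n+1}(A)\to\pi_{q+1}\bar D_n(A),$$
with $\sigma s_{n+1}=s_n$. Over $\mathbb F_p$, duality turns the colimit into a limit:
$$\mathfrak g_m(A)=\lim_n\pi_{m+1-n}\bar D_n(A).\tag{3.1}$$

**Proposition 3.1.** *Let $Y$ be a perfect $k$-module and $A$ the trivial algebra on the dual of $\Sigma Y$. Then $D_n(A)$ is the product of the weight components of the free $\mathbb E_n$-$k$-algebra on $\Sigma^{1-n}Y$, and $\sigma$ is the homology suspension.*

*Proof.* Give $A$ weight one. Each $B_n$ is $k$ in weight zero and perfect in every weight. Weightwise duality is symmetric monoidal on such objects. During this proof, $D_n$ denotes the weightwise dual.

The Amitsur complex of $B_n\to k$ is a cosimplicial $\mathbb E_n$-coalgebra with terms $B_{n+1}^{\otimes q}$. Its dual is the simplicial bar construction of $D_{n+1}$. We obtain an $\mathbb E_n$-map $\operatorname{Bar}D_{n+1}\to D_n$, which restricts to $\sigma$ on the $1$-skeleton. The fibre of the map from $B_n$ to the $q$th partial totalization is the $(q+1)$st tensor power of $\bar B_n$ over $B_n$. This lies in weights greater than $q$, so $\operatorname{Bar}D_{n+1}\simeq D_n$.

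Let $f_n:\operatorname{Free}_{\mathbb E_n}(\Sigma^{1-n}Y)\to D_n$ extend the inclusion of weight one. The map $f_0$ is an equivalence. The bar construction takes the free $\mathbb E_{n+1}$-algebra on a module to the free $\mathbb E_n$-algebra on its suspension (see [GKRW, §13], [ABH]). Hence $\operatorname{Bar}f_{n+1}\simeq f_n$.

If $f_{n+1}$ first fails to be an equivalence in weight $w$, then in that weight the cofibre of $\operatorname{Bar}f_{n+1}$ is the suspension of the cofibre of $f_{n+1}$. So $f_n$ also fails, and the claim follows by induction. ∎

In particular, $\pi_*D_1(A_W)$ is the ring of noncommutative power series over $\pi_*k$ in the variables. This defines $s_1\phi$. Since $D_1$ is a functor to associative algebras, $s_1$ carries composition of operations to substitution.

**Construction 3.2.** Take $k=\mathbb F_p$ and let $n$ range over the odd integers. By Proposition 3.1 and (C2), the classes $\beta^\epsilon Q^{-a}(s_nx)$ are compatible under $\sigma^2$. So are the Browder brackets of $s_nx$ and $s_ny$. By (3.1) they define operations $\beta^\epsilon R^a$ and $[-,-]$, and likewise $R^i$ at $p=2$.

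Base change defines these operations over every $\mathbb E_\infty$-$\mathbb F_p$-algebra. By naturality, for every $A$ and odd $n$,
$$s_n\beta^\epsilon R^az=\beta^\epsilon Q^{-a}s_nz,\qquad s_n[z,z']=[s_nz,s_nz'].\tag{3.2}$$
For even $n$ these identities hold up to sign. Taking $n=1$ shows that $s_1$ sends the bracket to the commutator. It sends the operation called $x^{[p]}$ in Theorem 1.1 to $x^p$.

**Proposition 3.3.** *Over an $\mathbb E_\infty$-$\mathbb F_p$-algebra $k$, every operation is uniquely a formal sum $\sum\lambda_{I,b}R^Ib$ over admissible pairs.*

*Proof.* Let $k=\mathbb F_p$, and fix a weight and a degree. Only finitely many composites of a given length and degree are defined on a given $b$. Indeed, the conditions for being defined bound each index from below, and the degree then bounds them from above. Hence there are finitely many admissible pairs to consider.

For $n\gg0$, the corresponding classes $Q^Ib$ are linearly independent by (C3), and they span a complement to the products. The map $\sigma^2$ kills the products and preserves each $Q^Ib$. So the limit (3.1) has basis $R^Ib$.

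For general $k$, the module $X_w/p$ is a direct sum of shifts of $\mathbb F_p$ indexed by the dual basis. Maps from it to $k$ are therefore the stated formal sums. ∎

Over $\mathbb F_p$ this recovers the basis of [BM]. It also gives a basis of $\pi_*F(W)/p$ when $W$ is bounded above and of finite type, since each weight and degree then involves finitely many generators.

## 4. Operations in characteristic $p$

We now find the relations, by comparison with associative and $\mathbb E_\infty$-algebras. For odd $n$, let $\iota_n$ be $s_n$ followed, in each weight, by the map from the free $\mathbb E_n$-algebra to the free $\mathbb E_\infty$-algebra.

**Lemma 4.1.** *Let $k$ be an $\mathbb E_\infty$-$\mathbb F_p$-algebra.*

(a) *In each multiweight, $s_1$ is injective on the span of the $R^Ib$ of top degree, and it kills the other $R^Ib$. If the multiweight is not divisible by $p$, only elements of $\mathcal B$ occur, and they have top degree.*

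(b) *An operation of weight $p^l$ in one variable is zero if it is killed by $\iota_n$ for all large odd $n$.*

(c) *An operation of weight at most $p$ is zero if it is killed by $s_1$ and by $\iota_n$ for all large odd $n$.*

*Proof.* (a) We have $|\theta^{a,\epsilon}z|=p|z|-(p-1)(2a+|z|)-\epsilon$. So $R^Ib$ has top degree exactly when all its factors are restrictions, and then $s_1R^Ib=b^{p^l}$. These classes are independent by §2.2. The other $R^Ib$ map to zero because $T(W)$ is concentrated in top degree. A nonempty $I$ makes the multiweight divisible by $p$.

(b) The basis elements are the admissible composites of $l$ unary operations on $x$, where at $p=2$ the innermost may be $x^{[2]}$. By (C1), $\iota_n$ sends them to distinct admissible Dyer–Lashof monomials. Any given one is an algebra generator for $n\gg0$, so its coefficient can be read off.

(c) The basis consists of basic products, squares, and unary operations on the variables. As in (b), $\iota_n$ detects the coefficients of the unary operations, while it kills brackets. The remaining coefficients are detected by $s_1$. ∎

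*Proof of Theorem 1.1.* The normal form is Proposition 3.3. By (3.1) and (3.2), composites of our operations have the expected multiweights.

(1) Both sides of each restricted Lie identity have top degree. By Lemma 4.1(a), the identity can be checked in $T(W)/p$, where it holds for the commutator and the $p$th power. Bilinearity over $\pi_*k$ is checked in the same way, in multiweight $(1,1)$.

(2) Let $\theta$ be a unary operation other than the restriction. Then $\theta(x+y)-\theta x-\theta y$ lies in multiweights $(i,p-i)$ with $0<i<p$, and $[\theta x,y]$ lies in multiweight $(p,1)$. Both lie below top degree, so they vanish by Lemma 4.1(a).

(3) A nonzero coefficient on the right forces $c\ge r-(p-1)s$. The inner operation is therefore defined whenever the left side is. The outer one is defined because the pair is admissible. Under $\iota_n$ the relations become the Dyer–Lashof Adem relations, so they hold by Lemma 4.1(b).

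(4) The class $\beta^\epsilon Q^i\lambda$ vanishes for $2i<|\lambda|$, and for $i<|\lambda|$ if $p=2$. So every term with a nonzero coefficient is defined. Under $\iota_n$ the relations become the Cartan formulas, and Lemma 4.1(b) applies again.

It remains to show that (1)–(4) reduce every expression to normal form. By (2) and the identity $\operatorname{ad}(z^{[p]})=\operatorname{ad}(z)^p$, a bracket of any two expressions is a combination of brackets of variables, hence of elements of $\mathcal B$. By additivity, Jacobson's formula for $(z+z')^{[p]}$, and (4), unary operations move past sums and scalars at the cost of such brackets.

We are left with a composite of $l$ unary operations on an element of $\mathcal B$, and we induct on $l$. An Adem relation replaces an inadmissible adjacent pair by pairs whose right factor lowers degree by less. There are finitely many defined composites of a given length and degree, so this process terminates. Its error terms are shorter composites applied to brackets. At $p=2$, an innermost restriction on an odd $b$ is absorbed into $b^2\in\mathcal B$.

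Finally, any given coefficient of an operation can be read off from one $s_n$ in one weight, where only finitely many monomials contribute. The rules therefore apply termwise to formal sums. ∎

The operations are stable in the following sense.

**Lemma 4.2.** *For $A$ over $\mathbb F_p$, brackets vanish on $\mathfrak g(\operatorname{Bar}A)$. The isomorphism $\mathfrak g_m(\operatorname{Bar}A)\cong\mathfrak g_{m+1}(A)$ commutes up to sign with each $\theta^{a,\epsilon}$ defined on its source.*

*Proof.* The algebra $D_n(\operatorname{Bar}A)$ is $D_{n+1}(A)$ with its structure restricted to $\mathbb E_n$. Apply (C1), (3.1) and (3.2). ∎

In [Z], the operation $R^i$ at an odd prime is normalized to be dual to $\beta Q^i$ in the bar spectral sequence. We compare this with the restriction.

**Proposition 4.3.** *The unit $\lambda_j$ of [Z, Theorem 1.2] is $\pm1$, with a sign independent of $j$.*

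*Proof.* Work over $\mathbb Z_{(p)}$. Let $A$ be the trivial algebra on a class $u$ of degree $2i-1=-j$, and let $x$ be the dual class. The homotopy symmetric powers $\operatorname{Sym}^w(u)$ vanish for $1<w<p$. Put $E=\operatorname{Sym}^p(u)$.

In weights at most $p$, the algebra $A$ is the cofibre of the map of free algebras $\operatorname{Sym}(E)\to\operatorname{Sym}(u)$. So the weight $p$ part of $\cot A$ is $\Sigma E$. This is the $1$-line of the bar spectral sequence, and Zhang's bottom operation takes the value $1$ on $\Sigma\beta Q^iu$. We must evaluate $x^{[p]}$ on that class.

Put $t=\sigma u$. The weight $p$ part of $B_1$ is the cone of the suspension map $\Sigma E\to\operatorname{Sym}^p(t)$. Its map to $\Sigma\cot A$ is the projection of the cone onto $\Sigma^2E$. On the other hand, $\pi_*B_1$ is the divided power algebra on $t$, and $s_1x^{[p]}=x^p$ is dual to $\gamma_p(t)$.

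A minimal model of $\Sigma E$ begins with chains $e_0,e_1$ such that $de_1=pe_0$. They reduce to $\pm\Sigma\beta Q^iu$ and $\Sigma Q^iu$. The suspension map kills $e_0$ for degree reasons. It sends $e_1$ to $ct^p$ with $c\equiv1\pmod p$, because $Q^it=t^p$. In the cone, $\Sigma e_0$ is therefore a cycle with
$$p\,[\Sigma e_0]=\pm c\,t^p=\pm c\,p!\,\gamma_p(t).$$
By Wilson's theorem, $[\Sigma e_0]\equiv\mp\gamma_p(t)\pmod p$. The signs depend only on orientation conventions and on parities of degrees, and these do not vary with $j$. ∎

## 5. Operations over an arbitrary base

In this section we split off the Lie polynomials integrally and show that the Bockstein is acyclic on what remains.

**Lemma 5.1.** *The map $s_1$ identifies $(\Lambda_w\otimes W^{\otimes w})^{\Sigma_w}$ with the weight $w$ part of $L(W)$. Hence a bounded above complex $W$ of free modules of finite type has a natural map $L(W)\to F(W)$.*

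*Proof.* The construction of $s_1$ also makes sense in symmetric sequences. It is therefore induced by an equivariant map $\Lambda_w\to\mathbb Z[\Sigma_w]$. Apply Lemma 4.1(a) in multiweight $(1,\dots,1)$. Modulo every prime, this map is injective and its image consists of the multilinear Lie polynomials. These form a direct summand over $\mathbb Z$, so the same holds integrally.

The invariants in the statement thus form a saturated subgroup of $(\mathbb Z[\Sigma_w]\otimes W^{\otimes w})^{\Sigma_w}=W^{\otimes w}$. It agrees with $L(W)$ rationally, and hence integrally. The required map is the map from invariants to homotopy invariants in (2.1). ∎

In particular, each $b\in\mathcal B$ is an operation over $\mathbb Z$, and so over every $k$. By Lemma 4.1(a), its reduction is the mod $p$ operation of the same name.

**Lemma 5.2.** *Let $k$ be an $\mathbb E_\infty$-$\mathbb Z$-algebra. On $\mathfrak g(A/p)$, the Bockstein is a derivation of the bracket, and*
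$$\bar\partial R^az=\beta R^az+\kappa\quad(p\text{ odd}),\qquad\bar\partial R^iz=(i+1)R^{i+1}z+\kappa\quad(p=2).$$
*Here $\kappa=\operatorname{ad}(z)^{p-1}(\bar\partial z)$ if the operation applied to $z$ is the restriction, and $\kappa=0$ otherwise.*

*Proof.* A class $z\in\mathfrak g_m(A/p)$ is classified by a map $A\to A_W$ with $W=\Sigma^{m-1}\mathbb Z/p$. For the bracket, take a sum of two such complexes. These examples are defined over $\mathbb Z$, so we may assume $k=\mathbb Z$. Then $s_1$ and $\iota_n$ commute with the Bockstein, and we apply Lemma 4.1(c).

Under $\iota_n$ the brackets vanish. What remains is the classical formula $\bar\partial Q^s=\beta Q^s$, or $\bar\partial Q^s=(s-1)Q^{s-1}$ at $p=2$. Under $s_1$ the unary operations other than the restriction vanish. What remains is the Leibniz rule and the associative identity $\bar\partial(z^p)=\operatorname{ad}(z)^{p-1}(\bar\partial z)$. ∎

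**Proposition 5.3.** *Let $W$ be a bounded above minimal complex of free $\mathbb Z_{(p)}$-modules of finite type. There is an equivalence*
$$L(W)\oplus\bigoplus_{(I,b)\text{ reduced}}\Sigma^{|R^Ib|-1}\mathbb Z/p\ \xrightarrow{\ \simeq\ }\ F(W).$$
*For a graded free abelian group $W$ of finite rank, the same holds over $\mathbb Z$, with the sum also taken over all primes.*

*Proof.* On $L(W)$ use the map of Lemma 5.1. For each reduced pair, choose an integral chain $\tilde z$ lifting a cycle that represents $z=R^Ib$, and write $d\tilde z=py$. The chains $\tilde z,y$ define a map from $\Sigma^{|z|-1}\mathbb Z/p$ to $F(W)$.

By minimality, $L(W)$ has mod $p$ homology with basis $\mathcal B$. So the total map sends a basis of mod $p$ homology to the classes
$$b,\qquad R^Ib,\qquad\bar\partial R^Ib\qquad((I,b)\text{ reduced}).$$
By Lemma 5.2, $\bar\partial R^Ib$ is $R^{I^+}b$ plus a bracket. Every bracket lies in the span of $\mathcal B$, as shown in the proof of Theorem 1.1. Proposition 3.3 now shows that the displayed classes form a basis.

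Both sides have finite type in each weight, so the map is an equivalence. Over $\mathbb Z$, apply this argument at every prime. Only the primes dividing a given weight contribute summands to it. ∎

*Proof of Theorem 1.2.* (1) Proposition 5.3 writes $F_w(W)$ as a sum of finite complexes $C_\alpha$, with finitely many in each degree. Dually, $X_w\simeq\bigoplus_\alpha\Sigma^{-1}C_\alpha^\vee$. The weight $w$ operations over $k$ are therefore $\prod_\alpha\pi_*(k\otimes C_\alpha)$.

The summand generated by $b$ contributes $\pi_*k\cdot b$. Now let $C_\alpha$ be spanned by $\tilde z,y$, and choose a flat chain model for the $\mathbb Z$-module $k$. Represent $\lambda\in\pi_*(k/p)$ by a chain $\tilde\lambda$ with $d\tilde\lambda=p\mu$. The assignment
$$\lambda\longmapsto[\mu\otimes\tilde z+(-1)^{|\lambda|}\tilde\lambda\otimes y]$$
is the standard isomorphism from $\pi_*(k/p)$ to a shift of $\pi_*(k\otimes C_\alpha)$. The image of this class among the operations is $\partial_p(\lambda z)$, by the definition of $\partial_p$. This proves (1).

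(2) We saw in Section 3 that $s_1$ preserves composition. So does $\rho_p$, because it is induced by the functor $A\mapsto A/p$. The formula for $s_1\phi$ follows from Lemma 4.1(a), since $s_1$ commutes with $\partial_p$ and $b^{p^l}$ is an integral class in $T(W)$.

For $\rho_p\phi$, note that $\rho_p\partial_\ell=0$ for primes $\ell\ne p$. By the Leibniz rule, it suffices to prove $\bar\partial R^Ib=R^{I^+}b$ for reduced $(I,b)$. We induct on the length of $I$.

Write $R^Ib=\theta^{a_1,0}z$. The term $\kappa$ of Lemma 5.2 occurs only if $\theta^{a_1,0}$ is the restriction on $z$. By admissibility, $z$ is then $b$ or an iterated restriction of $b$. In the first case $\bar\partial z=0$. In the second case $\bar\partial z$ is a value of some $\theta^{a,1}$ by induction, and so is central. Either way $\kappa=0$.

Finally, the coefficient of $R^{I^+}b$ in $\rho_p\phi$ recovers $\lambda_{p,I,b}$. Then $s_1\phi$ recovers the $r_b$, by §2.2. This proves injectivity. ∎

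**Example 5.4.** Let $x$ be even. Over $\mathbb Z$ the restriction does not lift, since $\bar\partial(\rho_px)^{[p]}\ne0$. Over $k=\mathbb Z/p^2$ there is a class $\lambda\in\pi_1(k/p)$ with $\partial_p\lambda=p$. The operation $\partial_p(\lambda(\rho_px)^{[p]})$ has image $px^p$ under $s_1$, so it plays the role of $p$ times the restriction.

## 6. Torsion in free algebras over $\mathbb Z$

To finish the proof of Theorem 1.3, we compute $H_*L(W)$. For odd primes the following lemma is essentially [CMN, §4]. We adapt that argument to cover all primes.

**Lemma 6.1.** *Let $U$ be a contractible complex of free $\mathbb Z_{(p)}$-modules in positive weights, bounded above and of finite type in each weight. Write $L=L(U)=K\oplus L'$ with $K$ contractible and $L'$ minimal. Choose a homogeneous basis of $K$ made of pairs $(x,dx)$ with $x$ even and $(z,dz)$ with $z$ odd.*

*Then $L'$ is a sum of complexes $\mathbb Z_{(p)}\xrightarrow{p}\mathbb Z_{(p)}$, one for each $x$ and each $r\ge1$. This summand has weight $p^r\operatorname{wt}(x)$ and lies in degrees $p^r|x|-1$ and $p^r|x|-2$.*

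*Proof.* For each $x$, put $y_j=\operatorname{ad}(x)^j(dx)$ and $\tau_r=y_{p^r-1}$. Induction on $N$ gives
$$d(x^N)=\sum_{j=1}^N\binom Njy_{j-1}x^{N-j}$$
in $T=T(U)$. Hence $d(x^{p^r})=\tau_r+pc_r$ for some $c_r\in T$.

For $r\ge1$ put $\sigma_r=-dc_r$. Then $d\tau_r=p\sigma_r$, and $\sigma_r\in L$ because $L$ is a summand of $T$. Modulo $p$, only the terms with $p^{r-1}\mid j$ contribute to $c_r$. So its leading term in the PBW filtration of $T/p$ is a unit times $\tau_{r-1}x^{(p-1)p^{r-1}}$.

Let $J$ be the complex free on symbols $\tau_r,\sigma_r$, for all $x$ and $r\ge1$, with $d\tau_r=p\sigma_r$. There is an evident chain map $f:K\oplus J\to L$. It suffices to show that $f$ is an isomorphism modulo $p$, and we work modulo $p$ from now on.

We define complexes on formal symbols, each mapping to $T/p$ by evaluation.

- For each $z$, let $M_z$ have basis $(dz)^m$ and $z(dz)^m$ for $m\ge0$, with the evident differential.
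- For each $x$ and $r\ge0$, put $u=x^{p^r}$, $\sigma=\sigma_{r+1}$ and $c=c_{r+1}$. Let $M_{x,r}$ have basis
$$\sigma^m,\quad c\sigma^m,\quad u^i\sigma^m,\quad d(u^i)\sigma^m\qquad(0<i<p,\ m\ge0).$$
Its differential sends $c\sigma^m$ to $-\sigma^{m+1}$ and $u^i\sigma^m$ to $d(u^i)\sigma^m$.

Each of these complexes has homology $\mathbb F_p\cdot1$. Let $M$ be their tensor product. Multiplying in a fixed order gives a chain map $g:M\to T/p$, and both sides are acyclic in positive weights.

Assign a monomial to each basis element of $M$ by replacing $d(u^i)$ with $u^{i-1}\tau_r$, and $c$ with $u^{p-1}\tau_r$. Here $\tau_0=dx$. By the base $p$ expansion of the exponent of $x$, this is a bijection with the monomial basis of $S(K\oplus J)$.

Filter $M$ by the length of the assigned monomial. This is a filtration by subcomplexes, and in positive weights its first stage is $(K\oplus J)/p$. The map $g$ is filtered. We have $du=\tau_r$, and we know the leading term of $c$. So the associated graded map is $S(f)$, up to a unit on each basis element.

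Suppose that $f$ is an isomorphism in weights below $w$. In weight $w$, the map $g$ is then an isomorphism on the graded pieces of length at least two, since these involve only lower weights. As its source and target are acyclic, $f$ is a quasi-isomorphism in weight $w$.

Now $f$ is the identity on $K$, so it induces a quasi-isomorphism $J/p\to(L/K)/p$. Both complexes have zero differential. Hence $f$ is an isomorphism in weight $w$. ∎

Write a minimal complex as $W=\bigoplus_{e\ge0}W_e$. Here $W_0$ has zero differential, and for $e\geq1$ the complex $W_e$ is a sum of shifts of $\mathbb Z_{(p)}\xrightarrow{p^e}\mathbb Z_{(p)}$. Put $U_e=T(W_0\oplus W_{>e})\otimes W_e$.

**Proposition 6.2.** *There is an isomorphism of complexes $L(W)\cong L(W_0)\oplus\bigoplus_{e\ge1}L(U_e)$. The homology of $L(U_e)$ is a sum of copies of $\mathbb Z/p^e$ and $\mathbb Z/p^{e+1}$.*

*Each $\mathbb Z/p^e$ of weight $w$ and odd degree $q-1$ gives one $\mathbb Z/p^{e+1}$ of weight $p^rw$ and degree $p^rq-2$ for every $r\ge1$. These are all the summands $\mathbb Z/p^{e+1}$.*

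The ranks of $L(U_e)$ are known from §2.2. The proposition therefore determines all multiplicities, by induction on weight and descending induction on degree.

*Proof.* Lazard elimination (see [CMN, §3]) is an isomorphism of differential graded coalgebras
$$T(X\oplus Y)\cong T(T(X)\otimes Y)\otimes T(X),$$
where $T(X)\otimes Y$ is embedded by the adjoint action. Taking primitives gives $L(X\oplus Y)\cong L(X)\oplus L(T(X)\otimes Y)$. Apply this with $Y=W_1,W_2,\dots$ in turn. The process stabilizes in each weight and degree, which gives the decomposition.

The differential of $U_e$ is $p^e\delta$, where $\delta$ is congruent modulo $p$ to the differential induced by the contractible complex $(W_e,p^{-e}d)$. Hence $(U_e,\delta)$ is contractible. Apply Lemma 6.1 to it, and multiply the differential by $p^e$. ∎

*Proof of Theorem 1.3.* The splitting is Proposition 5.3, and the upper bound $p^{e+1}$ follows from Proposition 6.2. For $e=0$, the bound is attained by any reduced pair.

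For $e\ge1$, we need a pair $(x,\delta x)$ with $x$ even in the contractible part of $L(U_e,\delta)$. Such a pair exists as soon as some even element is not a $\delta$-cycle modulo $p$. Take a basis element $v$ of $W_e$ that is not a $\delta$-cycle. If $v$ is even, use $v$. If $v$ is odd, use $v^2$, for which $\delta(v^2)=[\delta v,v]$ is nonzero modulo $p$. ∎

## 7. Operations on $\mathbb S$-linear TAQ cohomology

We now turn to nonunital $\mathbb E_\infty$-ring spectra and prove Theorem 1.4. The functor $\mathrm{TAQ}^n_{\mathbb S}(-;G)$ is represented by the trivial algebra $\Sigma^nHG$.

**Corollary 7.1.** *Let $G,G_1,\dots,G_r$ be finitely generated abelian groups. Define $W$ by $(\Sigma W)^\vee=\bigoplus_i\Sigma^{n_i}H\mathbb Z\otimes_{\mathbb S}HG_i$. The group of natural operations*
$$\prod_i\mathrm{TAQ}^{n_i}_{\mathbb S}(-;G_i)\to\mathrm{TAQ}^n_{\mathbb S}(-;G)$$
*is $\prod_w\pi_{-n-1}(F_w(W)\otimes G)$. If all the coefficient groups are $\mathbb Z$, the $p$-primary torsion of these groups is killed by $p^2$, and order $p^2$ occurs for some $n$.*

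*Proof.* The first claim follows by base change of the representing object to $\mathbb Z$ and (2.1). The homotopy groups of $H\mathbb Z\otimes_{\mathbb S}HG_i$ were computed by Cartan [Ca], so Theorem 1.3 makes the answer explicit. For $G_i=\mathbb Z$, he showed that their $p$-torsion has exponent exactly $p$. Apply Theorem 1.3 with $e=1$. ∎

With $\mathbb F_p$ coefficients, the same base change shows that all operations are $\mathbb F_p$-linear operations applied to Steenrod operations on the inputs, as in [Z]. The composition law is thus determined once Steenrod operations can be moved inward.

Let $P^r_*$ denote the action of the conjugate $\chi(P^r)$, or of $\chi(Sq^r)$ if $p=2$. These operations and $\bar\partial$ generate the Steenrod algebra. Lemma 5.2 and the identity $\bar\partial^2=0$ handle the Bockstein.

For a class $x$ on which the restriction is defined, let $\Gamma_r(x)$ be the coefficient of $t^r$ in
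$$\Big(\sum_it^iP^i_*x\Big)^p-\sum_it^{ip}(P^i_*x)^p,$$
computed in the free associative $\mathbb F_p$-algebra on the symbols $P^i_*x$. By Jacobson's formula it is a Lie polynomial.

**Proposition 7.2.** *On $\mathrm{TAQ}^*_{\mathbb S}(-;\mathbb F_p)$ we have $P^r_*[x,y]=\sum_i[P^i_*x,P_*^{r-i}y]$ and*
$$P^r_*R^ax=\sum_i(-1)^{r+i}\binom{-(p-1)(a+r)}{r-pi}R^{a+r-i}P^i_*x+\Gamma_r(x),$$
*where the last term is present only if $R^ax$ is the restriction. For $p$ odd,*
$$\begin{aligned}P^r_*\beta R^ax={}&\sum_i(-1)^{r+i}\binom{-(p-1)(a+r)-1}{r-pi}\beta R^{a+r-i}P^i_*x\\&+\sum_i(-1)^{r+i}\binom{-(p-1)(a+r)-1}{r-pi-1}R^{a+r-i}P^i_*\bar\partial x .\end{aligned}$$

*Proof.* These identities have weight at most $p$. In a fixed degree, they can be checked after replacing the Eilenberg–Mac Lane spectra in the representing object by large finite skeleta. Proposition 3.1 then applies over $\mathbb S$, and $s_1$ and $\iota_n$ commute with Steenrod operations. Under Spanier–Whitehead duality, $\chi(P^r)$ becomes the usual homology operation $P^r_*$.

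We apply Lemma 4.1(c). Under $\iota_n$, the brackets vanish and the formulas become the Nishida relations.

Nonzero coefficients require $r\ge pi$, and $r>pi$ in the last sum. It follows that all terms on the right are defined. A term is a restriction only if $R^ax$ is one and $r=pi$, and then its coefficient is $1$. Under $s_1$, the formulas therefore become either $0=0$ or the Cartan formula for $xy\mp yx$ or $x^p$. ∎

The term $\Gamma_r$ differs from the bracket term printed in [Z, Theorem 1.6] for odd $p$. That term counts each multiset $\{i_1,\dots,i_p\}$ with the order of its stabilizer as multiplicity.

We close with the question from [Ba].

**Theorem 7.3.** *The homotopy groups of the topological cotangent complex of $H\mathbb Z$ over $\mathbb S$ are direct sums of groups of prime order. The summands $\mathbb Z/p$ are as follows: one in degree $2p-2$, and one in degree*
$$2p-2+e+\sum_{i=1}^l\big(2(p-1)a_i+\epsilon_i\big)$$
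*for each $e\in\{0,1\}$ and each sequence with $l\ge1$, $\epsilon_1=0$, $a_i\ge pa_{i+1}+\epsilon_{i+1}$ and $a_l\ge p+e$.*

*Proof.* The suspension of the cotangent complex is $\cot$ of the augmented $\mathbb Z$-algebra $\mathrm{THH}(\mathbb Z)=\operatorname{Bar}(H\mathbb Z\otimes_{\mathbb S}H\mathbb Z)$. It has finite type. Put $C=\mathrm{THH}(\mathbb Z)/p$.

By Bökstedt [Bö], $\pi_*C$ is the tensor product of an exterior algebra on a class of degree $2p-1$ and a polynomial algebra on a class of degree $2p$. Also, the first nonzero homotopy group of $\mathrm{THH}(\mathbb Z)_{(p)}$ in positive degree is $\mathbb Z/p$, in degree $2p-1$.

We first decompose $C$, following the idea of [DLR]. The Hurewicz theorem for $\cot$ gives a map from $C$ to the trivial algebra $A_1$ on a class of degree $2p-1$, surjective on homotopy. The Künneth spectral sequence shows that its cofibre $A_2=\mathbb F_p\otimes_CA_1$ has reduced homotopy $\mathbb F_p$, in degree $2p+1$. By the Hurewicz theorem again, $A_2$ is trivial.

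The map $A_1\to A_2$ is a class in $\mathrm{TAQ}^{2p+1}(A_1)$, and this group is zero by Proposition 3.3. Hence there is an exact sequence
$$0\to\mathfrak g(\operatorname{Bar}A_1)\to\mathfrak g(\operatorname{Bar}C)\to\mathfrak g(A_2)\to0 .$$
By Proposition 3.3 and Lemma 4.2, $\mathfrak g(C)$ has a basis of admissible monomials $R^Ix$ and $R^Iy$, where $|x|=-2p$ and $|y|=-2p-1$. The conditions on the innermost index are $a_l\ge p$ and $a_l\ge p+1$, respectively.

Since $C$ is itself a bar construction, all brackets in $\mathfrak g(C)$ vanish by Lemma 4.2. Lemma 5.2 then gives $\bar\partial R^Ix=R^{I^+}x$ and $\bar\partial R^Iy=R^{I^+}y$ whenever $\epsilon_1=0$. Moreover $\bar\partial x$ is a unit multiple of $y$, because the first integral group is $\mathbb Z/p$.

The Bockstein is therefore acyclic at every prime. So the integral groups are sums of groups of prime order, with one summand for $x$ and one for each monomial with $\epsilon_1=0$. A class in $\mathfrak g_m(C)$ has cohomological degree $-m-2$ on the cotangent complex, which gives the stated degrees. ∎
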